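\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\U}{\mathcal U}
\newcommand{\boR}{\mathbb R}
\newcommand{\boL}{\mathbb L}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}
\newcommand{\modr}{{\operatorname{\mathsf{mod--}}}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\bco}{\mathsf{bco}}
\newcommand{\bctr}{\mathsf{bctr}}
\newcommand{\sico}{\mathsf{sico}}
\newcommand{\sictr}{\mathsf{sictr}}
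\newcommand{\bsico}{\mathsf{bsico}}
\newcommand{\bsictr}{\mathsf{bsictr}}
\newcommand{\rop}{\mathrm{op}}
\newcommand{\sop}{\mathsf{op}}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Covariant duality without bounds on injective dimension]
{Covariant Serre--Grothendieck duality \\ over coherent rings \\
without bounds on injective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Positselski showed that a relative dualizing complex for ring
homomorphisms $A\rarrow R$ and $B\rarrow S$, with $A$ left coherent and
$B$ right coherent, induces an equivalence of semiderived categories,
provided that fp-injective $A$-modules have finite injective dimensions.
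 We remove this hypothesis, using semiderived categories in the sense of
Becker, which agree with the original ones when it holds.
 We also allow dualizing complexes of infinite fp-injective dimension
and homomorphisms of finite flat dimension.
 For the original semiderived categories, we show that the hypothesis
cannot be deleted if a weakly compact cardinal exists, and that it can
be replaced by $|A|\le\aleph_\omega$ if there is a proper class of
measurable cardinals.
 We also prove that the agreement of Positselski's and Becker's
coderived categories of modules over all rings is independent of ZFC,
relative to the consistency of a weakly compact cardinal.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\subsection{{}}
 A dualizing complex has two uses.
 It reverses the arrows between bounded complexes of finitely presented
modules, and it turns unbounded complexes of projective modules into
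unbounded complexes of injective ones.
 The second, covariant, form of the duality is the one that extends to
the relative situations of semi-infinite algebra and geometry.
 There one has a base with a dualizing complex and, over it, fibers that
may be arbitrarily large.
 The categories to be compared are the semiderived ones, in which
a complex is regarded as trivial if it is coacyclic, or contraacyclic,
over the base.

 For rings, such a comparison is the main result of Positselski's
paper~\cite[Theorem~5.6]{Pfp}.
 Let $A\rarrow R$ and $B\rarrow S$ be ring homomorphisms, where $A$ is
left coherent, $B$ is right coherent, $R$ is flat as a right $A$-module,
and $S$ is flat as a left $B$-module.
 A relative dualizing complex $D\rarrow T$ then gives an equivalence
\begin{equation} \label{original}
 \sD^\sico_A(R\modl)\simeq\sD^\sictr_B(S\modl)
\end{equation}
under the additional hypothesis that
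\begin{itemize}
\item[($*$)] every fp-injective left $A$-module has finite injective
dimension.
\end{itemize}
 This hypothesis is satisfied when
$|A|<\aleph_\omega$~\cite[Proposition~2.3]{Pfp}, but it fails for some
von Neumann regular rings of cardinality~$\aleph_\omega$.

\subsection{{}}
 To ask whether ($*$) is needed, one must choose between two definitions
of coacyclic and contraacyclic complexes.
 Positselski generates them from short exact sequences, and
Becker~\cite{Bec} defines them by orthogonality to complexes of injective
or projective modules.
 Under the assumptions of~\cite[Theorem~5.6]{Pfp} the definitions agree.
 Whether they ever differ is stated as an open problem
in~\cite[Section~7]{PS1} and in the introduction to~\cite{PS2}.
 So there are two versions of the question, and we consider both.

\subsection{{}}
 Our main result, Theorem~\ref{main}, establishes
the equivalence~\eqref{original} for Becker's definitions with no
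hypothesis in place of~($*$).
 Two more assumptions are weakened.
 The modules $R$ and $S$ need only have finite flat dimension.
 The complex $D$ need not have finite fp-injective dimension: it is
enough that it induce a duality between the bounded derived categories
of finitely presented modules.
 For $R=A$ and $S=B$, the latter condition is also necessary
(Theorem~\ref{absolute}).
 These theorems are proved in ZFC, and they
contain~\cite[Theorems~4.5 and~5.6]{Pfp} as special cases.

 With Positselski's definitions, set theory intervenes.
 Given a weakly compact cardinal, we construct a commutative von Neumann
regular ring $A$ for which the statement of~\cite[Theorem~5.6]{Pfp} with
($*$) deleted is false, already when $A=B=R=S=D=T$
(Theorem~\ref{counterexample}).
 Thus the passage to Becker's definitions cannot be avoided, unless
weakly compact cardinals are inconsistent.

 There are positive results for the original definitions, too.
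 The two notions of coacyclicity agree over left coherent rings of
cardinality at most~$\aleph_\omega$, and they agree over all rings if
$V=L$ and there are no inaccessible cardinals (Theorem~\ref{co-agree}).
 Hence the coderived half of the problem from~\cite{PS1,PS2}, for
modules over rings, is independent of ZFC relative to a weakly compact
cardinal.
 The two notions of contraacyclicity agree over all rings if there is
a proper class of measurable cardinals, and then \eqref{original} holds
as originally stated whenever $|A|\le\aleph_\omega$
(Theorem~\ref{ctr-agree} and Corollary~\ref{verbatim}).
 We do not know whether the measurable cardinals are needed here, nor
whether ZFC alone refutes the original statement with ($*$) deleted.

\subsection{{}}
 Covariant duality for Noetherian rings is due to Iyengar and
Krause~\cite{IK}, following J\o rgensen~\cite{Jor} and Krause~\cite{Kra}.
 We use their method of comparing compact objects, together with
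the compact generation theorems of Neeman~\cite{Nee} and
\v S\v tov\'\i\v cek~\cite{Sto}.
 Defining a dualizing complex by the duality it induces is Neeman's
idea~\cite{Nee2}, introduced for Noetherian schemes.
 The reduction of the relative case to the absolute one by restriction
of scalars is taken from~\cite{Pfp}.

 The results of~\cite{Pfp} were later recast in~\cite{Pps}, where
equivalences between the derived categories of suitable exact
subcategories are obtained in great generality.
 These are identified with the coderived and contraderived categories
under~($*$); see~\cite[Section~0.5]{Pps}.
 To our knowledge, that approach already dispenses with the adjustness
condition imposed on $T$ in~\cite{Pfp}, which we omit as well.
 Becker's semiderived categories occur in~\cite[Theorem~16.1]{Ptor},
a version of~\eqref{original} for torsion modules over commutative
rings; the analogue of~($*$) is among the assumptions listed in
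the introduction there.
 Wang and Estrada~\cite{WE} proved that the homotopy categories of
projective and of injective modules are equivalent over rings of finite
Gorenstein weak global dimension.
 They left open whether ($*$) can be omitted for coherent rings with
a dualizing complex, and Theorem~\ref{absolute} shows that it can.
 The sources of our set-theoretic tools are indicated in
Sections~\ref{co-secn}--\ref{counter-secn}.

\Section{Two Definitions of Coacyclic and Contraacyclic Complexes}

 Here we fix the terminology and state the results to be quoted.
 Modules are left modules unless specified otherwise.
 Complexes are unbounded and are denoted by plain letters.
 We do not require the morphisms between two objects of a Verdier
quotient to form a set.

 Let $A$ be a ring.
 The total complexes of short exact sequences of complexes generate
a thick subcategory of the homotopy category $\Hot(A\modl)$, whose
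objects are called \emph{absolutely acyclic}.
 It contains the total complex of any finite exact sequence of complexes.
 The smallest triangulated subcategory containing it and closed under
direct sums consists of the \emph{coacyclic} complexes.
 With products instead of sums, one gets the \emph{contraacyclic} ones.
 The quotients by these two classes are $\sD^\co(A\modl)$ and
$\sD^\ctr(A\modl)$.
 Both classes consist of acyclic complexes.
 An acyclic complex is coacyclic if it is bounded below, and
contraacyclic if it is bounded above~\cite[Lemma~2.1 and its dual]{Psemi}.

 A complex $X$ is \emph{Becker-coacyclic} if all morphisms from $X$ to
complexes of injective modules are homotopic to zero.
 It is \emph{Becker-contraacyclic} if all morphisms to $X$ from complexes
of projective modules are homotopic to zero.
 The corresponding quotients of $\Hot(A\modl)$ are denoted by
$\sD^\bco(A\modl)$ and $\sD^\bctr(A\modl)$.
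 Coacyclic complexes are Becker-coacyclic, and contraacyclic ones are
Becker-contraacyclic~\cite[Theorem~3.5]{Pkoszul}.
 Each of the four classes has the \emph{two-out-of-three property}: if it
contains two terms of a short exact sequence, it contains the third.

\begin{thm} \label{quoted}
 Let $A$ be any ring. \par
\textup{(a)} Every complex of $A$-modules has a morphism with
Becker-coacyclic cone to a complex of injective modules, and a morphism
with Becker-contraacyclic cone from a complex of projective modules. \par
\textup{(b)} If countable direct sums of injective $A$-modules have
finite injective dimensions, then Becker-coacyclic complexes are
coacyclic.
 If countable products of projective $A$-modules have finite projective
dimensions, then Becker-contraacyclic complexes are contraacyclic. \par
\textup{(c)} A complex of flat $A$-modules is Becker-contraacyclic if and
only if it is acyclic with flat modules of cocycles.
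 Every morphism from such a complex to a complex of cotorsion modules is
homotopic to zero.
\end{thm}

\begin{proof}
 See~\cite[Proposition~1.3.6]{Bec} for~(a),
\cite[Sections~3.7--3.8]{Pkoszul} for~(b), and
\cite[Theorem~8.6]{Nee} with~\cite[Theorem~5.3]{BCE} for~(c).
\end{proof}

 By~(a), the categories $\sD^\bco(A\modl)$ and $\sD^\bctr(A\modl)$ are
equivalent to the homotopy categories of injective and of projective
modules.
 Bounded below injective resolutions show that the natural functor
$\iota\colon\sD^+(A\modl)\rarrow\sD^\bco(A\modl)$ is fully faithful.
 We write $\sD^\bb_\fp$ for the full subcategory of complexes with
bounded and finitely presented cohomology in a derived category.
 If $B$ is right coherent, every $N\in\sD^\bb_\fp(\modr B)$ has
a bounded above resolution $P_N$ by finitely generated free modules.

\begin{thm} \label{compacts}
\textup{(a)} For a left coherent ring $A$, the category\/
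$\sD^\bco(A\modl)$ is compactly generated, and $\iota$ identifies\/
$\sD^\bb_\fp(A\modl)$ with its subcategory of compact objects. \par
\textup{(b)} For a right coherent ring $B$, the category\/
$\sD^\bctr(B\modl)$ is compactly generated, and
$N\longmapsto\Hom_{B^\rop}(P_N,B)$ is an anti-equivalence from\/
$\sD^\bb_\fp(\modr B)$ to its subcategory of compact objects.
\end{thm}

\begin{proof}
 These are~\cite[Corollary~6.13]{Sto}
and~\cite[Propositions~7.12 and~7.14]{Nee}.
\end{proof}

\begin{lem} \label{preservation}
\textup{(a)} Restriction of scalars along any ring homomorphism preserves
Becker-coacyclicity and Becker-contraacyclicity. \par
\textup{(b)} If $D$ is a finite complex of $A$-$B$-bimodules and $F$ is
a Becker-contraacyclic complex of flat $B$-modules, then the complex of
$A$-modules $D\ot_BF$ is Becker-coacyclic.
\end{lem}

\begin{proof}
 Part~(a): the right adjoint of restriction preserves injective modules,
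and the left adjoint preserves projective ones.

 Part~(b): for a bimodule $E$, an injective $A$-module $I$, and a flat
$B$-module $G$, one has
$\Ext^1_B(G,\Hom_A(E,I))\simeq\Hom_A(\Tor_1^B(E,G),I)=0$.
 So if $J$ is a complex of injective $A$-modules, the terms of
$\Hom_A(D,J)$ are cotorsion.
 By Theorem~\ref{quoted}(c), the complex
$\Hom_A(D\ot_BF,J)\simeq\Hom_B(F,\Hom_A(D,J))$ is acyclic.
\end{proof}

\Section{Generalized Dualizing Complexes}

 In this section we determine which finite complexes of bimodules induce
a covariant duality.
 The ring $A$ is left coherent and the ring $B$ is right coherent.

 Call a finite complex of $A$-$B$-bimodules $D$ a \emph{generalized
dualizing complex} if the functor
$$
 \Delta=\boR\Hom_{B^\rop}({-},D)\colon
 \sD^\bb_\fp(\modr B)^\sop\rarrow\sD^+(A\modl)
$$
is fully faithful with essential image $\sD^\bb_\fp(A\modl)$.
 Here $\Delta(N)=\Hom_{B^\rop}(P_N,D)$.
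 For comparison, a \emph{dualizing complex} in~\cite[Section~4]{Pfp} is
a finite complex of bimodules such that
\begin{itemize}
\item[(i)] its terms are fp-injective on both sides;
\item[(ii)] its cohomology is finitely presented on both sides;
\item[(iii)] the maps $A\rarrow\boR\Hom_{B^\rop}(D,D)$ and
$B\rarrow\boR\Hom_A(D,D)$ given by the two actions are
quasi-isomorphisms.
\end{itemize}

\begin{lem} \label{dualizing-is-generalized}
 Every dualizing complex is a generalized dualizing complex.
\end{lem}

\begin{proof}
 This is the usual biduality argument; cf.~\cite[Section~3]{Pfp}.
 Suppose that $D$ sits in the degrees from $a$ to~$b$, and let $N$ be
a finitely presented right $B$-module.
 By~(i), the complex $\Delta(N)$ is quasi-isomorphic to
$\Hom_{B^\rop}(N,D)$, so its cohomology lies in the same degrees.
 Each cohomology module depends on a finite fragment of $P_N$ only, so it
is finitely presented by~(ii).
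 The same applies to $\Delta'=\boR\Hom_A({-},D)$.
 Thus $\Delta$ and $\Delta'$ act between the two
categories~$\sD^\bb_\fp$.

 Let $C(N)$ be the cone of the biduality morphism
$N\rarrow\Delta'\Delta(N)$.
 By~(iii), $C(B)=0$.
 Hence $C(N)\simeq C(N_n)[n]$, where $N_n$ is an $n$-th syzygy of
the module $N$, chosen finitely presented.
 The cohomology of $C(N_n)$ lies in an interval independent of~$n$, so
$C(N)=0$.
 Modules generate $\sD^\bb_\fp(\modr B)$ as a triangulated category, and
therefore $\Delta'\Delta$ is isomorphic to the identity.
 By symmetry, so is $\Delta\Delta'$.
\end{proof}

\begin{ex} \label{polynomial}
 Let $C\ne0$ be a finite-dimensional algebra over a field~$k$, with
dual bimodule~$C^*$.
 Take $A=B=C[x_i:i\in I]$ and $D=C^*[x_i:i\in I]$ for an infinite
set~$I$.
 Every finitely presented module is induced from a subring in finitely
many variables.
 Over such a subring, boundedness, finite presentability, and biduality
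hold by~\cite[Theorem~3.1 and Example~3.4]{Pfp}, and adjoining
the remaining variables preserves them.
 So $D$ is a generalized dualizing complex.
 It is not quasi-isomorphic to a finite complex of fp-injective modules,
because $\Ext^n_A(A/(x_{i_1},\dots,x_{i_n}),D)\ne0$ for any $n$ distinct
variables.
\end{ex}

 Any finite complex of bimodules $D$, over arbitrary rings $A$ and $B$,
defines two triangulated functors
\begin{align*}
 \Phi_D=D\ot_B^\boL{-}&\colon\sD^\bctr(B\modl)\rarrow\sD^\bco(A\modl),\\
 \Psi_D=\boR\Hom_A(D,{-})&\colon\sD^\bco(A\modl)\rarrow\sD^\bctr(B\modl).
\end{align*}
 The first is obtained by applying $D\ot_B{-}$ to complexes of projective
modules $P$, and the second by applying $\Hom_A(D,{-})$ to complexes of
injective modules~$J$.
 Morphisms out of $P$ in $\sD^\bctr$ and into $J$ in $\sD^\bco$ are
homotopy classes of morphisms of complexes.
 Hence the tensor-Hom adjunction makes $\Phi_D$ left adjoint to~$\Psi_D$.

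\begin{thm} \label{absolute}
 Let $A$ be a left coherent ring, $B$ a right coherent ring, and $D$
a finite complex of $A$-$B$-bimodules.
 The functors $\Phi_D$ and $\Psi_D$ are mutually inverse equivalences
if and only if $D$ is a generalized dualizing complex.
 In particular, any dualizing complex induces an equivalence between
the homotopy categories of projective $B$-modules and of injective
$A$-modules.
\end{thm}

\begin{proof}
 For $N\in\sD^\bb_\fp(\modr B)$ there is a natural isomorphism
$$
 \Phi_D(\Hom_{B^\rop}(P_N,B))\simeq\Hom_{B^\rop}(P_N,D)=\iota\Delta(N).
$$
 By Theorem~\ref{compacts} and the full faithfulness of~$\iota$,
the complex $D$ is generalized dualizing exactly when $\Phi_D$ restricts
to an equivalence between the subcategories of compact objects.
 This proves the necessity.

 Conversely, suppose that $\Phi_D$ restricts to such an equivalence.
 As a left adjoint, it preserves coproducts.
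 Consider the map $\Hom(X,Y[*])\rarrow\Hom(\Phi_DX,\Phi_DY[*])$.
 For a fixed compact $X$, the objects $Y$ for which it is bijective form
a localizing subcategory containing the compact objects, so it is
bijective for all~$Y$.
 Fixing $Y$ and varying $X$ in the same way, we see that $\Phi_D$ is
fully faithful.
 Its essential image is then a localizing subcategory containing all
compact objects, and so is the whole category.
\end{proof}

\Section{The Relative Duality Theorem}

 We now pass to a pair of ring homomorphisms $A\rarrow R$ and
$B\rarrow S$.
 The \emph{Becker semicoderived category} $\sD^\bsico_A(R\modl)$ is
the quotient of $\Hot(R\modl)$ by the complexes that are Becker-coacyclic
over~$A$.
 The \emph{Becker semicontraderived category} $\sD^\bsictr_B(S\modl)$ is
the quotient of $\Hot(S\modl)$ by the complexes that are
Becker-contraacyclic over~$B$.
 The categories in~\eqref{original} are defined in the same way from
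the coacyclic and the contraacyclic complexes.

 By Lemma~\ref{preservation}(a), restriction of scalars gives functors
$$
 U\colon\sD^\bco(R\modl)\rarrow\sD^\bco(A\modl),\qquad
 V\colon\sD^\bctr(S\modl)\rarrow\sD^\bctr(B\modl).
$$
 The two Becker semiderived categories are the quotients of
$\sD^\bco(R\modl)$ by $\ker U$ and of $\sD^\bctr(S\modl)$ by $\ker V$.

 Let $A$ be left coherent and $B$ right coherent.
 A \emph{generalized relative dualizing complex} consists of
a generalized dualizing complex $D$ for $A$ and $B$, a finite complex of
$R$-$S$-bimodules $T$, and a morphism of complexes of $A$-$B$-bimodules
$\tau\colon D\rarrow T$ inducing quasi-isomorphisms
\begin{equation} \label{base-change}
 R\ot_A^\boL D\rarrow T\qquad\text{and}\qquad D\ot_B^\boL S\rarrow T.
\end{equation}
 The derived tensor products in~\eqref{base-change} are the conventional
ones.
 By Lemma~\ref{dualizing-is-generalized}, every relative dualizing
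complex in the sense of~\cite[Section~5]{Pfp} qualifies.
 For another example, take $A=B=D=k[x_i:i\in I]$ as in
Example~\ref{polynomial}, and let $R=S=T$ be any $A$-algebra.

\begin{lem} \label{comparison}
 Assume that the right $A$-module $R$ and the left $B$-module $S$ have
finite flat dimensions, and that the maps~\eqref{base-change} are
quasi-isomorphisms. \par
\textup{(a)} Let $P$ be a complex of projective $S$-modules, $Q$
a complex of projective $B$-modules, and $q\colon Q\rarrow P$ a morphism
with Becker-contraacyclic cone over~$B$.
 Then $\tau\ot q\colon D\ot_BQ\rarrow T\ot_SP$ is an isomorphism in\/
$\sD^\bco(A\modl)$. \par
\textup{(b)} Let $J$ be a complex of injective $R$-modules.
 There are a complex of injective $A$-modules $K$ and a morphism
$j\colon J\rarrow K$ with absolutely acyclic cone over $A$ such that\/
$\Hom(\tau,j)\colon\Hom_R(T,J)\rarrow\Hom_A(D,K)$ is an isomorphism in\/
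$\sD^\bctr(B\modl)$.
\end{lem}

\begin{proof}
 Let $d$ bound both flat dimensions.

 Part~(a): the terms of $P$ have flat dimension at most $d$ over~$B$.
 So there is an exact sequence
$0\rarrow F_d\rarrow\dotsb\rarrow F_0\rarrow P\rarrow0$ in which
the $F_i$ are complexes of flat $B$-modules.
 Let $F$ be the total complex of $F_d\rarrow\dotsb\rarrow F_0$.
 The cone of $F\rarrow P$ is absolutely acyclic, so $q$ lifts up to
homotopy to a morphism $Q\rarrow F$.
 The cone of this lifting is a Becker-contraacyclic complex of flat
modules.
 By Lemma~\ref{preservation}(b), the map $D\ot_BQ\rarrow D\ot_BF$ is
invertible in $\sD^\bco(A\modl)$.

 For a fixed~$n$, the morphism of finite complexes
$D\ot_BF_\bullet^n\rarrow T\ot_SP^n$ represents the natural map
$D\ot_B^\boL P^n\rarrow T\ot_SP^n$.
 This map is a quasi-isomorphism for the module $S$
by~\eqref{base-change}, hence for every projective $S$-module.
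 Thus the cone of $D\ot_BF\rarrow T\ot_SP$ is the total complex of
a finite exact sequence of complexes of $A$-modules, and is absolutely
acyclic.

 Part~(b): the isomorphisms
$\Ext_A^i(M,J^n)\simeq\Hom_R(\Tor^A_i(R,M),J^n)$ show that the terms of
$J$ have injective dimension at most $d$ over~$A$.
 Choose an exact sequence
$0\rarrow J\rarrow K_0\rarrow\dotsb\rarrow K_d\rarrow0$ with complexes of
injective $A$-modules $K_i$, and let $K$ be the total complex of
$K_0\rarrow\dotsb\rarrow K_d$.
 For a fixed~$n$, the morphism
$\Hom_R(T,J^n)\rarrow\Hom_A(D,K_\bullet^n)$ represents
$$
 \boR\Hom_R(T,J^n)\rarrow\boR\Hom_R(R\ot_A^\boL D,J^n)
 \simeq\boR\Hom_A(D,J^n),
$$
which is a quasi-isomorphism by~\eqref{base-change}.
 So the cone of $\Hom(\tau,j)$ is the total complex of a finite exact
sequence of complexes of $B$-modules.
\end{proof}

 We come to the main theorem of the paper.

\begin{thm} \label{main}
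 Let $A$ be a left coherent ring and $B$ a right coherent ring.
 Let $A\rarrow R$ and $B\rarrow S$ be ring homomorphisms such that
the right $A$-module $R$ and the left $B$-module $S$ have finite flat
dimensions.
 Then, for any generalized relative dualizing complex $D\rarrow T$,
the functors\/ $\boR\Hom_R(T,{-})$ and $T\ot_S^\boL{-}$ induce mutually
inverse triangulated equivalences
$$
 \sD^\bsico_A(R\modl)\simeq\sD^\bsictr_B(S\modl).
$$
\end{thm}

\begin{proof}
 Consider the adjoint functors $\Phi_T$ and $\Psi_T$ between
$\sD^\bctr(S\modl)$ and $\sD^\bco(R\modl)$.
 Lemma~\ref{comparison} gives isomorphisms $U\Phi_TP\simeq\Phi_DVP$ and
$V\Psi_TJ\simeq\Psi_DUJ$.
 So $\Phi_T$ takes $\ker V$ into $\ker U$, and $\Psi_T$ takes $\ker U$
into $\ker V$.
 The two functors therefore descend to the semiderived categories,
together with the unit $\eta$ and the counit $\varepsilon$ of
the adjunction.
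 We have to prove that $V\eta$ and $U\varepsilon$ are invertible.

 Let $f\colon\Phi_TP\rarrow J$ and $g\colon P\rarrow\Psi_TJ$ correspond
to each other under the adjunction.
 We claim that $Uf$ is invertible if and only if $Vg$ is.
 We may take $P$ to be a complex of projective $S$-modules, $J$ a complex
of injective $R$-modules, and $f$,~$g$ morphisms of complexes.
 Choose $q$ and $j$ as in Lemma~\ref{comparison}, and put
\begin{align*}
 f'&=j\circ f\circ(\tau\ot q)\colon D\ot_BQ\rarrow K, \\
 g'&=\Hom(\tau,j)\circ g\circ q\colon Q\rarrow\Hom_A(D,K).
\end{align*}
 By that lemma, $Uf$ is invertible exactly when $f'$ is invertible in
$\sD^\bco(A\modl)$, and $Vg$ is invertible exactly when $g'$ is
invertible in $\sD^\bctr(B\modl)$.
 The morphisms $f'$ and $g'$ correspond under the tensor-Hom adjunction,
that is, under the adjunction between $\Phi_D$ and~$\Psi_D$.
 The latter is an adjoint equivalence by Theorem~\ref{absolute}, so $f'$
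and $g'$ are invertible simultaneously.
 This proves the claim.

 When $f$ is an identity morphism, $g=\eta$; and when $g$ is an identity
morphism, $f=\varepsilon$.
 Hence $V\eta$ and $U\varepsilon$ are invertible.
\end{proof}

\begin{cor} \label{original-criterion}
 In the situation of Theorem~\ref{main}, suppose that Becker-coacyclic
complexes of $A$-modules are coacyclic and Becker-contraacyclic complexes
of $B$-modules are contraacyclic.
 Then the same functors give the equivalence~\eqref{original}. \qed
\end{cor}

 Let us deduce~\cite[Theorem~5.6]{Pfp}.
 Direct sums of injective $A$-modules are fp-injective, so under~($*$)
they have finite injective dimensions.
 Products of projective $B$-modules are flat, so under~($*$) and in
the presence of a dualizing complex they have finite projective
dimensions~\cite[Proposition~4.3]{Pfp}.
 By Theorem~\ref{quoted}(b), Corollary~\ref{original-criterion} applies.
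 The remaining sections examine its two assumptions when ($*$) fails.

\Section{Inductive Limits of Coacyclic Complexes} \label{co-secn}

 Coacyclic complexes are closed under countable inductive limits, by
the telescope construction.
 To treat longer chains, we approximate the order on a successor cardinal
by forests of smaller height.

 Write $\otp$ for the order type.
 For a closed unbounded subset $C$ of a limit ordinal~$\beta$, let
$\acc C\subset C$ be the set of its limit points below~$\beta$.
 Jensen's principle $\square_\mu$ asserts the existence of closed
unbounded subsets $C_\beta\subset\beta$, for the limit ordinals
$\beta<\mu^+$, such that $\otp C_\beta\le\mu$ and
$C_\alpha=C_\beta\cap\alpha$ whenever $\alpha\in\acc C_\beta$.

 Call an infinite cardinal $\lambda$ \emph{tame} if no cardinal
$\le\lambda$ is weakly inaccessible and $\square_\mu$ holds for all
singular $\mu<\lambda$.
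 The infinite cardinals $\lambda\le\aleph_\omega$ are tame in ZFC.
 If $V=L$, all infinite cardinals below the first inaccessible one are
tame~\cite{Jen}.

 The next lemma is a form of Todorcevic's construction of subadditive
functions on successor cardinals~\cite{Tod}.
 We include a proof.

\begin{lem} \label{forests}
 Let $\mu$ be an infinite cardinal which is regular or
satisfies\/~$\square_\mu$.
 There are subsets $Z(\beta,\nu)\subset\beta$, for $\beta<\mu^+$ and
$\nu<\mu$, such that
\begin{enumerate}
\item the sets $Z(\beta,\nu)$ increase with $\nu$, and their union
is~$\beta$;
\item $Z(\alpha,\nu)=Z(\beta,\nu)\cap\alpha$ whenever
$\alpha\in Z(\beta,\nu)$;
\item $Z(\beta,\nu)$ is finite for finite~$\nu$, and has cardinality
at most $|\nu|$ for infinite~$\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
 For every limit $\beta<\mu^+$ we choose a cofinal subset
$E_\beta\subset\beta$ of order type at most~$\mu$.
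 For regular~$\mu$, any choice will do.
 For singular~$\mu$, let $E_\beta$ consist of $\acc C_\beta$ and of
the elements of $C_\beta$ lying above all of $\acc C_\beta$.
 The latter elements, if there are any, form a sequence of type~$\omega$.

 Put $Z(0,\nu)=\varnothing$ and
$Z(\beta+1,\nu)=Z(\beta,\nu)\cup\{\beta\}$.
 For a limit~$\beta$, put
\begin{gather*}
 E(\beta,\nu)=\{\alpha\in E_\beta:\otp(E_\beta\cap\alpha)\le\nu
 \text{ and }E_\beta\cap\alpha\subset Z(\alpha,\nu)\}, \\
 Z(\beta,\nu)=\bigcup\nolimits_{\alpha\in E(\beta,\nu)}Z(\alpha+1,\nu).
\end{gather*}
 We check (1)--(3) by induction on~$\beta$; only the limit step needs
an argument.
 Monotonicity is clear, and (3) follows from
$\otp E(\beta,\nu)\le\nu+1$.
 If $\alpha'<\alpha$ both lie in $E(\beta,\nu)$, then
$\alpha'\in Z(\alpha,\nu)$, so $Z(\alpha'+1,\nu)$ is an initial segment
of $Z(\alpha+1,\nu)$.
 Thus all the sets in the union are initial segments of $Z(\beta,\nu)$,
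which gives~(2).

 To finish~(1), it suffices to show that each $\alpha\in E_\beta$ belongs
to $E(\beta,\nu)$ for large~$\nu$.
 For regular~$\mu$, this follows from $|E_\beta\cap\alpha|<\mu$ and from
(1) for~$\alpha$.
 For singular~$\mu$, we add to the induction the assertion
\begin{equation} \label{square-claim}
 \alpha\in E(\beta,\nu)\quad\text{if }\alpha\in\acc C_\beta
 \text{ and }\otp C_\alpha\le\nu<\mu.
\end{equation}
 For such~$\alpha$ we have $E_\beta\cap\alpha=\acc C_\alpha$.
 This set has order type at most~$\nu$, and it is contained in
$E(\alpha,\nu)\subset Z(\alpha,\nu)$ by the inductive hypothesis.
 This proves~\eqref{square-claim}.
 Since $\otp C_\alpha<\mu$ for $\alpha\in\acc C_\beta$, these $\alpha$
are taken care of.

 For any other $\alpha\in E_\beta$, the set $E_\beta\cap\alpha$ is either
finite, or is the union of $\acc C_\delta$ and a finite set
containing~$\delta$, where $\delta=\max\acc C_\beta$.
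 For large~$\nu$ the finite set lies in $Z(\alpha,\nu)$, and in
the second case
$\acc C_\delta\subset Z(\delta,\nu)\subset Z(\alpha,\nu)$ as well,
by~\eqref{square-claim} and~(2).
\end{proof}

\begin{prop} \label{limits}
 Let\/ $\sK$ be a class of modules, or of complexes of modules, which is
closed under direct sums and has the two-out-of-three property.
 If $\lambda$ is tame, then\/ $\sK$ is closed under inductive limits over
directed posets of cardinality at most~$\lambda$.
\end{prop}

\begin{proof}
 We use induction on~$\lambda$.
 A directed poset of cardinality $\lambda$ is the union of
a $\lambda$-indexed chain of directed subposets of smaller
cardinality~\cite[Lemma~1.6]{AR}.
 So it is enough to consider a chain $(X_\alpha)_{\alpha<\lambda}$
in~$\sK$.
 If $\lambda$ is singular, pass to a shorter cofinal subchain.
 If $\lambda=\aleph_0$, use the exact sequence
$0\rarrow\bigoplus X_n\rarrow\bigoplus X_n\rarrow\varinjlim X_n\rarrow0$.
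 In the remaining case $\lambda=\mu^+$, and Lemma~\ref{forests} applies
to~$\mu$.

 The kernel of $\bigoplus_{\alpha<\lambda}X_\alpha\rarrow
\varinjlim X_\alpha$ is the union of the increasing chain of subobjects
$$
 \ker\Bigl(\bigoplus\nolimits_{\alpha\le\beta}X_\alpha\rarrow
 X_\beta\Bigr)\simeq\bigoplus\nolimits_{\alpha<\beta}X_\alpha\in\sK,
 \qquad\beta<\lambda.
$$
 By the two-out-of-three property, we may therefore assume that
the transition maps of our chain are injective.

 For $\nu<\mu$, write $\alpha<_\nu\beta$ if $\alpha\in Z(\beta,\nu)$.
 By~(2), this is a partial order in which the predecessors of any
$\beta$ are well-ordered.
 By~(3), the height $\otp Z(\beta,\nu)$ of any $\beta$ is less
than~$\mu$.
 Let $Y^\nu$ be the colimit of the $X_\alpha$ over the poset
$(\lambda,<_\nu)$, which need not be directed.
 By~(1), we have $\varinjlim X_\alpha=\varinjlim_{\nu<\mu}Y^\nu$.
 So it suffices to show that $Y^\nu\in\sK$.

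 Fix~$\nu$.
 For $\xi\le\mu$, let $Y_\xi$ be the colimit over the elements of height
less than~$\xi$.
 Then $Y_0=0$, \ $Y_\mu=Y^\nu$, and
$Y_\xi=\varinjlim_{\zeta<\xi}Y_\zeta$ for limit~$\xi$.
 Put $X'_\beta=\bigcup_{\alpha<_\nu\beta}X_\alpha\subset X_\beta$, the
empty union being zero.
 This is the inductive limit of a chain of length less than~$\mu$, so
$X'_\beta\in\sK$.
 The map $Y_\xi\rarrow Y_{\xi+1}$ is a pushout of the inclusion
$\bigoplus X'_\beta\rarrow\bigoplus X_\beta$, where $\beta$ runs over
the elements of height~$\xi$.
 Hence it is injective, with cokernel
$\bigoplus X_\beta/X'_\beta\in\sK$.
 Induction on $\xi$ gives $Y_\xi\in\sK$ for all $\xi\le\mu$, because
the limit steps involve chains of cardinality at most~$\mu$.
\end{proof}

\begin{thm} \label{co-agree}
 Every Becker-coacyclic complex of $A$-modules is coacyclic in each of
the following cases: \par
\textup{(a)} there is a tame regular cardinal $\kappa$ such that every
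left ideal of $A$ has fewer than $\kappa$ generators; \par
\textup{(b)} $A$ is left coherent and $|A|\le\lambda$ for a tame
cardinal~$\lambda$.
\end{thm}

\begin{proof}
 Let $X$ be a Becker-coacyclic complex.

 Part~(a): let $G$ be the left adjoint of the functor forgetting
the differential.
 For a graded module $M$, the complex $G(M)$ is contractible, with terms
$M^n\oplus M^{n-1}$.
 Given a complex $Y$, embed its underlying graded module into a graded
injective module $E$, and let $Y^+$ be the pushout of
$G(E)\longleftarrow G(Y)\rarrow Y$.
 The morphism $Y\rarrow Y^+$ is injective, with contractible cokernel
$G(E/Y)$.
 Since $G(Y)\rarrow Y$ has a graded section, every component
$Y^n\rarrow(Y^+)^n$ factors through the injective module $G(E)^n$.

 Put $X_0=X$ and $X_{\alpha+1}=X_\alpha^+$, taking unions at limit
ordinals.
 By induction and Proposition~\ref{limits}, the complex $X_\alpha/X$ is
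coacyclic for all $\alpha\le\kappa$.
 A map from a left ideal to $X_\kappa^n$ lands in some $X_\alpha^n$ with
$\alpha<\kappa$, and so extends to a map $A\rarrow X_{\alpha+1}^n$.
 By Baer's criterion, $X_\kappa$ is a complex of injective modules.
 It is also Becker-coacyclic, being an extension of $X_\kappa/X$ by~$X$.
 Hence it is contractible, and $X$ is coacyclic by the two-out-of-three
property.

 Part~(b): for each finite sequence $(a_1,\dots,a_n)$ in $A$, fix finitely
many generators of the left module
$\{(r_l)\in A^n:\sum r_la_l=0\}$.
 For a finite subset $i\subset A$, let $A_i$ be the smallest subring that
contains~$i$ and, along with any finite sequence, contains
the coordinates of the generators chosen for it.
 The rings $A_i$ are countable, and $A$ is their directed union.
 By the equational criterion, $A$ is a flat right $A_i$-module.

 By Lemma~\ref{preservation}(a) and part~(a) with $\kappa=\aleph_1$,
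the complex $X$ is coacyclic over each~$A_i$.
 The functor $A\ot_{A_i}{-}$ is exact and preserves direct sums, so
$A\ot_{A_i}X$ is coacyclic over~$A$.
 Now $X=\varinjlim_iA\ot_{A_i}X$ is coacyclic by
Proposition~\ref{limits}.
\end{proof}

\begin{ex}
 Here is a case where \eqref{original} holds in ZFC although ($*$) fails.
 Let $G$ be a locally finite group with $|G|\le\aleph_\omega$, let $k$ be
a field, and put $A=B=kG$.
 This ring is the directed union of the Frobenius algebras $kH$ of
the finite subgroups $H\subset G$, and it is free over each of them.
 So it is coherent and fp-injective over itself on both sides, and $D=A$
is a dualizing complex.
 Theorem~\ref{co-agree}(b) applies to~$A$.

 Let $X$ be a Becker-contraacyclic complex of $A$-modules.
 Consider the class $\sK$ of $A$-modules $W$ for which $\Hom_k(W,X)$,
with the diagonal action, is contraacyclic.
 It satisfies the assumptions of Proposition~\ref{limits}.
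 By Lemma~\ref{preservation}(a) and Theorem~\ref{quoted}(b), $X$ is
contraacyclic over every~$kH$.
 The functor $\Hom_{kH}(kG,{-})$ is exact and preserves products, so
$\Hom_k(k[G/H],X)\simeq\Hom_{kH}(kG,X)$ is contraacyclic.
 Hence $k=\varinjlim_Hk[G/H]$ lies in $\sK$, which means that $X$ is
contraacyclic.

 Thus Corollary~\ref{original-criterion} applies, for instance with
$R=S=T=k\Gamma$ for any group $\Gamma\supset G$.
 If $\operatorname{char}k\ne2$ and $G$ is the direct sum of
$\aleph_\omega$ copies of $\boZ/2$, then $A$ is von Neumann regular and
contains $\aleph_\omega$ independent idempotents.
 Its global dimension is then infinite~\cite{Oso}, so ($*$) fails.
\end{ex}

\Section{Ultraproducts and Contraacyclic Complexes} \label{ctr-secn}

 The construction in the proof of Theorem~\ref{co-agree}(a) can be
dualized, but the dual construction has no evident reason to terminate.
 We use a measurable cardinal in place of Baer's criterion.
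 This was suggested by the use of large cardinals to construct
reflections in~\cite[Chapter~6]{AR}.

 Call a morphism of complexes \emph{thin} if each of its components
factors through a free module.

\begin{lem} \label{thin}
 Let $p\colon Y\rarrow X$ be a morphism of complexes such that $pf=p$ for
some thin morphism $f\colon Y\rarrow Y$.
 Then $p$ factors through a complex of projective modules.
\end{lem}

\begin{proof}
 Let $Z$ be the inductive limit of the sequence
$Y\overset f\rarrow Y\overset f\rarrow\dotsb$, with canonical maps
$i_0,i_1,\dotsc\colon Y\rarrow Z$.
 Then $p$ factors through $i_0$, and $i_0=i_1f$ is thin.
 Each term of $Z$ is the limit of a sequence of free modules, so it has
projective dimension at most~$1$.
 Thus there is an exact sequence $0\rarrow K\rarrow Q\rarrow Z\rarrow0$
in which $K$ and $Q$ are complexes of projective modules.
 Being thin, $i_0$ lifts to a map of graded modules $s\colon Y\rarrow Q$.
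 The map $ds-sd$ takes values in~$K$.
 Taken with the appropriate sign, it defines together with $s$ a morphism
of complexes from $Y$ to the cone of $K\rarrow Q$, and this morphism
lifts~$i_0$.
\end{proof}

\begin{thm} \label{ctr-agree}
 Let $B$ be any ring and $X$ a Becker-contraacyclic complex of
$B$-modules.
 If there is a measurable cardinal $\kappa$ exceeding the cardinalities
of $B$ and of all the terms of $X$, then $X$ is contraacyclic.
\end{thm}

\begin{proof}
 Call a complex \emph{small} if its terms have cardinality less
than~$\kappa$.
 Every small complex $Y$ admits a thin surjection
$\widetilde Y\rarrow Y$ with $\widetilde Y$ small and with contractible
kernel.
 Indeed, let $G'$ be the right adjoint of the functor forgetting
the differential; it is a shift of the functor $G$ used above.
 Choose a graded surjection $F\rarrow Y$ from a small graded free module,
and let $\widetilde Y$ be the fibered product of $Y$ and $G'(F)$
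over~$G'(Y)$.
 Its projection to $Y$ is thin because $Y\rarrow G'(Y)$ has a graded
retraction.

 We define complexes $X_\alpha$ and surjections
$p_\alpha\colon X_\alpha\rarrow X$ for $\alpha\le\kappa$.
 Put $X_0=X$.
 For $\alpha>0$, let $X_\alpha$ be the fibered product over $X$ of all
the complexes $\widetilde X_\beta$ with $\beta<\alpha$.
 The kernel of $p_\alpha$ is the product of the kernels of the maps
$\widetilde X_\beta\rarrow X$, so by induction it is contraacyclic.
 Since $\kappa$ is inaccessible, $X_\alpha$ is small for $\alpha<\kappa$.
 The morphism $p_\kappa$ is invertible in $\sD^\ctr(B\modl)$, so it is
enough to prove that it is homotopic to zero.

 Let $\U$ be a nonprincipal $\kappa$-complete ultrafilter on~$\kappa$.
 Every function on $\kappa$ with fewer than $\kappa$ values is constant
on a set from~$\U$.
 This has two consequences.
 First, a small complex is isomorphic to its termwise ultrapower by
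the diagonal map.
 Second, an ultraproduct of free $B$-modules with bases $I_\beta$ is free,
with basis $\prod_\U I_\beta$.
 To see that the latter set spans, note that the finite list of nonzero
coefficients of the $\beta$-th coordinate of a given element takes fewer
than $\kappa$ values.

 Form the termwise ultraproducts $Y=\prod_\U X_\alpha$ and
$Y'=\prod_\U\widetilde X_\beta$.
 The natural morphism $\pi\colon Y'\rarrow Y$ is thin, and
the morphisms $p_\alpha$ induce $p\colon Y\rarrow\prod_\U X=X$.
 For a fixed $\beta<\kappa$, the projections
$X_\alpha\rarrow\widetilde X_\beta$ are defined for all $\alpha>\beta$,
hence for $\U$-almost all~$\alpha$.
 They induce a morphism
$$
 r_\beta\colon Y\rarrow(\widetilde X_\beta)^\kappa/\U=\widetilde X_\beta
$$
compatible with the maps to~$X$.
 Taken together, the $r_\beta$ define
$r\colon Y\rarrow\prod_{\beta<\kappa}\widetilde X_\beta\rarrow Y'$.
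 The endomorphism $f=\pi r$ of $Y$ is thin, and $pf=p$.
 By Lemma~\ref{thin} and the assumption on $X$, the morphism $p$ is
homotopic to zero.
 Finally, $p_\kappa$ is the composition
$$
 X_\kappa\rarrow\prod\nolimits_{\beta<\kappa}\widetilde X_\beta
 \rarrow Y'\overset\pi\rarrow Y\overset p\rarrow X,
$$
so it is homotopic to zero as well.
\end{proof}

\begin{cor} \label{verbatim}
 Assume that there is a proper class of measurable cardinals.
 Then\/ $\sD^\ctr(B\modl)=\sD^\bctr(B\modl)$ for every ring~$B$.
 In the situation of Theorem~\ref{main},
the equivalence~\eqref{original} holds whenever $|A|\le\aleph_\omega$,
and more generally whenever $|A|$ is tame.
\end{cor}

\begin{proof}
 Combine Theorems~\ref{co-agree}(b) and~\ref{ctr-agree} with
Corollary~\ref{original-criterion}.
\end{proof}

\Section{A Counterexample for the Original Definitions}
\label{counter-secn}

 We show that some restriction on $A$ is needed in
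Corollary~\ref{verbatim}.
 In this section $\kappa$ is a weakly compact cardinal; any measurable
cardinal is an example.
 Write $[H]^m$ for the set of $m$-element subsets of~$H$.
 We use only the following property~\cite[Theorem~7.8]{Kan}: for
finite~$m$, every function on $[\kappa]^m$ with countably many values is
constant on $[H]^m$ for some $H\subset\kappa$ of cardinality~$\kappa$.

 The next lemma is a $\Delta$-system argument of the Erd\H os--Rado type.
 Such arguments were applied to the vanishing and additivity of derived
limits, over other index sets, in~\cite{BL,BBM}.

\begin{lem} \label{ramsey}
 Let $m\ge1$, and let $s$ assign a finite subset of a set $I$ to every
$a\in[\kappa]^m$.
 Then there are a partition $I=I_*\sqcup I_0\sqcup I_1$ with $I_*$ finite
and cofinal subsets $H_0$, $H_1\subset\kappa$ such that
$s(a)\cap I_t=\varnothing$ for all $a\in[H_t]^m$ and $t=0,1$.
\end{lem}

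\begin{proof}
 Order $I$ linearly, and let $s_p(a)$ be the $p$-th element of $s(a)$.
 To a set $u\in[\kappa]^{2m}$ attach the following data: for every pair
$a$, $b\in[u]^m$, specified by their positions in~$u$, the number
$|s(a)|$ and the set of all $(p,q)$ with $s_p(a)=s_q(b)$.
 Choose $H$ of cardinality $\kappa$ on which these data are constant.
 Then $|s(a)|$ is constant on $[H]^m$.
 Moreover, for $a$, $b\in[H]^m$, whether $s_p(a)=s_q(b)$ depends only on
$p$, $q$, and the relative position of $a$ and $b$, by which we mean
the isomorphism type of the ordered set $a\cup b$ with its two subsets.

 Suppose that $s_p(a)=s_q(b)$ for some disjoint $a$, $b\in[H]^m$.
 Given $1\le j\le m$, we can find $a'$, $a''$, $b'\in[H]^m$ such that
$a'$ and $a''$ differ exactly in their $j$-th elements, while both
$(a',b')$ and $(a'',b')$ have the same relative position as $(a,b)$.
 Then $s_p(a')=s_p(a'')$.
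 By homogeneity, $s_p$ takes equal values on any two sets in $[H]^m$ that
differ only in their $j$-th elements.
 Any two sets in $[H]^m$ can be transformed by such changes into
a common set lying above both, starting from the largest element.
 So $s_p$ is constant on~$[H]^m$.

 Let $I_*$ be the set of values of those $s_p$ that are constant
on~$[H]^m$.
 We have shown that $s(a)\cap s(b)\subset I_*$ for disjoint
$a$, $b\in[H]^m$.
 Split $H$ into disjoint cofinal subsets $H_0$ and~$H_1$.
 An element of $I\setminus I_*$ cannot occur both in some $s(a)$ with
$a\subset H_0$ and in some $s(b)$ with $b\subset H_1$.
 This gives the partition.
\end{proof}

 Fix a field~$k$.
 Let $A$ be the algebra of functions $\kappa\rarrow k$ spanned by~$1$ and
the characteristic functions $e_\alpha$ of the intervals $[0,\alpha]$,
for $\alpha<\kappa$.
 It is a directed union of finite products of copies of~$k$, so it is
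commutative and von Neumann regular.
 In particular, $A$ is coherent, and all $A$-modules are flat and
fp-injective.
 Let $F=\bigcup_\alpha Ae_\alpha$.
 This ideal is the union of a strictly increasing chain, so it is not
finitely generated.

 For a cofinal subset $H\subset\kappa$, consider the complex $P(H)$ with
the terms
$$
 P_n(H)=\bigoplus\nolimits_{\alpha_0<\dots<\alpha_n\text{ in }H}
 Ae_{\alpha_0},\qquad n\ge0.
$$
 The differential is the alternating sum of the maps omitting one index;
omitting $\alpha_0$ involves the inclusion
$Ae_{\alpha_0}\subset Ae_{\alpha_1}$.
 The augmented complex $P(H)\rarrow F$ is the union over $\beta\in H$ of
its subcomplexes $P(H\cap[0,\beta])\rarrow Ae_\beta$, each of which is
contracted by appending the index~$\beta$.
 So $P(H)$ is a projective resolution of~$F$.
 We put $P=P(\kappa)$.

\begin{prop} \label{additive}
 The functors\/ $\Ext_A^n(F,{-})$ preserve arbitrary direct sums for all
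$n\ge0$.
\end{prop}

\begin{proof}
 The map $\bigoplus_{i\in I}\Ext^n_A(F,M_i)\rarrow
\Ext^n_A(F,\bigoplus_{i\in I}M_i)$ is injective, as one sees by
projecting to the summands.
 Let $c\colon P_n\rarrow\bigoplus M_i$ be a cocycle.
 The summand of $P_n$ indexed by $a\in[\kappa]^{n+1}$ is cyclic, so $c$
maps it into $\bigoplus_{i\in s(a)}M_i$ for a finite set $s(a)\subset I$.
 The partition from Lemma~\ref{ramsey} decomposes $c$ into three
cocycles, $c=c_*+c_0+c_1$.
 For $t=0,1$, the cocycle $c_t$ vanishes on $P_n(H_t)$.
 The inclusion $P(H_t)\rarrow P$ is a homotopy equivalence, so the class
of $c_t$ is zero.
 Thus $c$ is cohomologous to $c_*$, which takes values in a finite subsum.
\end{proof}

\begin{thm} \label{counterexample}
 Let $\kappa$ be weakly compact, and let $A$ and $F$ be as above. \par
\textup{(a)} The complex
$Y=(\dotsb\rarrow P_1\rarrow P_0\rarrow F\rarrow0)$ is contraacyclic and
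Becker-coacyclic, but not coacyclic. \par
\textup{(b)} No triangulated equivalence\/
$\sD^\ctr(A\modl)\simeq\sD^\co(A\modl)$ takes $A$ to $A$ and $F$ to~$F$.
\end{thm}

\begin{proof}
 Let $\sJ$ be the class of modules $M$ with $\Ext_A^n(F,M)=0$ for all
$n>0$.
 It contains the injective modules and is closed under extensions and
cokernels of monomorphisms.
 By Proposition~\ref{additive}, it is closed under direct sums.
 For a class with these properties, the functor
$\sD^\co(\sJ)\rarrow\sD^\co(A\modl)$ from the coderived category of
the exact category $\sJ$ is an equivalence~\cite[Proposition~2.1]{Pfp}.
 The functor $\Hom_A(F,{-})$ is exact on $\sJ$ and preserves direct sums.
 Applying it termwise, we obtain a triangulated functor
$$
 \Theta\colon\sD^\co(A\modl)\simeq\sD^\co(\sJ)\rarrow\sD(\Ab).
$$

 Since $e_\alpha$ is a central idempotent and $Fe_\alpha=Ae_\alpha$ is
projective, we have $\Ext^n_A(F,Ae_\alpha)=
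\Ext_A^n(Fe_\alpha,Ae_\alpha)=0$ for $n>0$.
 Hence all $P_n$ belong to~$\sJ$.
 Choose an injective resolution $J$ of $F$, and splice it with $P$ into
an acyclic complex
$$
 X=(\dotsb\rarrow P_1\rarrow P_0\rarrow J^0\rarrow J^1\rarrow\dotsb)
$$
with terms in $\sJ$ and with $J^0$ in degree~$0$.
 The functor $H^0\Theta$ takes the inclusion $J\rarrow X$ to
the projection of $\Hom_A(F,F)$ onto the cokernel of
$\Hom_A(F,P_0)\rarrow\Hom_A(F,F)$.
 This cokernel is nonzero.
 Otherwise $P_0\rarrow F$ would have a section, the section would land in
a finite subsum by Proposition~\ref{additive}, and $F$ would be finitely
generated.
 As $F\rarrow J$ is an isomorphism in $\sD^\co(A\modl)$, we conclude that
\begin{equation} \label{nonzero}
 \Hom_{\sD^\co(A\modl)}(F,X)\ne0.
\end{equation}

 Part~(a): the complex $Y$ is acyclic and bounded above, so it is
contraacyclic.
 Its terms are flat, so it is Becker-coacyclic by
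Lemma~\ref{preservation}(b) with $D=A$.
 It is a subcomplex of $X$, and $X/Y$ is acyclic and bounded below.
 Hence $Y\simeq X$ in $\sD^\co(A\modl)$, and this object is nonzero
by~\eqref{nonzero}.

 Part~(b): in both categories, $\Hom(A,Z[n])=H^n(Z)$ for every
complex~$Z$.
 In $\sD^\ctr(A\modl)$, the module $F$ is isomorphic to the bounded above
complex of projective modules $P$, and morphisms out of $P$ are homotopy
classes.
 So in this category $\Hom(A,Z[*])=0$ implies $\Hom(F,Z)=0$.
 In $\sD^\co(A\modl)$ this implication fails for $Z=X$,
by~\eqref{nonzero}.
\end{proof}

 The data $A=B=R=S=D=T$ satisfy all the assumptions
of~\cite[Theorems~4.5 and~5.6]{Pfp} except~($*$).
 The functor $A\ot_A^\boL{-}$ of those theorems is computed on complexes
of flat modules, so here it would be induced by the identity functor.
 By part~(a), it is not well-defined.
 By part~(b), no other construction of it that fixes the flat modules can
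give an equivalence.

\begin{cor}
 If ZFC is consistent with the existence of a weakly compact cardinal,
then the assertion that\/ $\sD^\co(A\modl)=\sD^\bco(A\modl)$ for all
rings $A$ is independent of ZFC.
 The same is true of its restriction to commutative von Neumann regular
rings.
\end{cor}

\begin{proof}
 By Theorem~\ref{counterexample}(a), both assertions fail if there is
a weakly compact cardinal.
 On the other hand, $L$, cut off at its first inaccessible cardinal if it
has one, is a model of ZFC in which all infinite cardinals are tame.
 Both assertions hold there by Theorem~\ref{co-agree}(a).
\end{proof}

\bigskip
\end{document}
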